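\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{ddd}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newenvironment{proof}{\par\noindent{\it Proof.}\ }{\hspace*{\fill}$\Box$\par\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tV}{\mathtt{V}}
\newcommand{\ch}{\mathbf{ch}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Int}{{\textstyle\int}}

\title{A short proof of the uniqueness of smooth extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bunke and Schick proved that a rationally even cohomology theory has only one
smooth extension with integration, up to unique isomorphism. We give a short
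proof by splitting a homotopy invariant functor, the difference of two
extensions. It uses neither a sequence of manifolds approximating a classifying
space nor inverse limits. It also shows that the countability and finiteness
assumptions of the original theorem can be dropped.
\end{abstract}

\tableofcontents

\section{Axioms}\label{axioms}

A smooth (or differential) extension of a cohomology theory $E$ combines a class
in $E^*(M)$ with a closed form which represents its Chern character. The basic
example is given by the differential characters of Cheeger and Simons \cite{CS}.
Hopkins and Singer \cite{HS} constructed an extension for every $E$, and for
$K$-theory and bordism there are geometric models as well. The uniqueness
theorem of Bunke and Schick \cite{BS} identifies such models by means of a few
axioms, which we now recall.

Throughout, $\cM$ is either the category of all smooth manifolds (second
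countable and of finite dimension), or the category of compact smooth manifolds,
possibly with boundary. We call the latter the \textbf{compact case}. By a
manifold we mean an object of $\cM$.

Let $E$ be the cohomology theory of a spectrum, and put
$\tV:=E^*(*)\otimes_\Z\R$. We write $\Omega^*(M,\tV)$ for the forms which are
locally finite sums $\sum\omega_j\otimes v_j$ with $v_j\in\tV$, graded by total
degree. The de Rham theorem identifies their cohomology with $H^*(M;\tV)$. Let
$\ch\colon E^*(M)\to H^*(M;\tV)$ be the Chern character.

\begin{ddd}
A \textbf{smooth extension} of $E$ consists of contravariant functors
$\hat E^k$, $k\in\Z$, from $\cM$ to abelian groups and of natural homomorphisms
\begin{gather*}
R\colon\hat E^k(M)\to\Omega^k_{cl}(M,\tV)\ ,\qquad
I\colon\hat E^k(M)\to E^k(M)\ ,\\
a\colon\Omega^{k-1}(M,\tV)/\im(d)\to\hat E^k(M)
\end{gather*}
with the following properties.
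\begin{enumerate}
\item[R.1] $R\circ a=d$.
\item[R.2] The closed form $R(x)$ represents $\ch(I(x))$.
\item[R.3] There is an exact sequence
$$E^{k-1}(M)\xrightarrow{\ch}\Omega^{k-1}(M,\tV)/\im(d)\xrightarrow{a}
\hat E^k(M)\xrightarrow{I}E^k(M)\to0\ .$$
\end{enumerate}
A \textbf{transformation in degree $k$} to a second extension
$(\hat E',R',I',a')$ is a natural homomorphism
$\Phi^k\colon\hat E^k\to\hat E'^k$ with $R'\Phi^k=R$, $I'\Phi^k=I$ and
$\Phi^ka=a'$.
\end{ddd}

By R.3 and the Five Lemma every such transformation is an isomorphism.

Let $p\colon S^1\times M\to M$ be the projection. Integration over the circle in
the theory $E$ fits into a natural exact sequence
\begin{equation}\label{circle}
0\to E^{k+1}(M)\xrightarrow{p^*}E^{k+1}(S^1\times M)\xrightarrow{\int}E^k(M)\to0\ .
\end{equation}
The suspension isomorphism provides a natural homomorphism
$\sigma\colon E^k(M)\to E^{k+1}(S^1\times M)$ with $\int\circ\,\sigma=\id$.
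Forms can be integrated over the circle too, and we choose the sign so that this
commutes with $d$.\footnote{The proofs are unaffected by other sign conventions
for integration and products, as long as the same ones are used for both
extensions.}

\begin{ddd}
An \textbf{integration} on a smooth extension is a family of natural
homomorphisms $\int\colon\hat E^{k+1}(S^1\times M)\to\hat E^k(M)$ which commute
with $R$, $I$ and $a$, vanish on $\im(p^*)$, and change sign under complex
conjugation of $S^1$. A \textbf{transformation of extensions with integration}
is a family $\Phi=(\Phi^k)_{k\in\Z}$ of transformations with
$\Phi^k\circ\int=\int'\circ\,\Phi^{k+1}$ for all $k$.
\end{ddd}

The theory $E$ is \textbf{rationally even} if $E^m(*)\otimes\Q=0$ for all odd
$m$. We shall prove the following.

\begin{theorem}[Thm.~\ref{main}]\label{intro}
Let $E$ be rationally even. Between any two smooth extensions of $E$ with
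integration, defined on $\cM$, there is exactly one transformation of extensions
with integration. It is an isomorphism.
\end{theorem}

This contains the main theorem of Bunke and Schick \cite[Thm.~3.10]{BS}. They
assume in addition that the groups $E^m(*)$ are countable, and in the compact
case that they are finitely generated and vanish for odd $m$. The vanishing
condition was removed in \cite[Thm.~2.1]{BScor}, while the other two were kept.
In Section~\ref{mult} we also recover the multiplicativity of the isomorphism.
We do not revisit the results of \cite{BS} on the flat theory.

For ordinary cohomology, with somewhat different axioms, uniqueness is due to
Simons and Sullivan \cite{SS}; see also \cite{BB}. The only earlier proof for
general $E$ which we know is that of \cite{BS}, surveyed in
\cite[Sec.~3]{BSsur}. Its authors credit some of the basic ideas to M.~Wiethaup,
and its method has been adapted to related problems in \cite{Bu,Hu}. One
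approximates the classifying space of $E^k$ by a sequence of embedded manifolds,
built by attaching handles. On this sequence one constructs compatible forms and
then, by a Mittag-Leffler argument, compatible smooth classes. They define a
transformation of set-valued functors. Its additivity is proved afterwards by a
computation with $\lim$ and $\lim^1$.

We avoid all these steps. In Section~\ref{diff} we subtract one extension from
the other. The forms cancel and leave a homotopy invariant functor $D^k$ with a
surjection onto $E^k$, and transformations correspond to splittings of this
surjection. For even $k$ we can name the image of the splitting: it consists of
the elements which are pulled back along a map that kills odd rational homology.
This description involves no choices and is visibly natural and additive. It is
justified in Section~\ref{trans} by one application of the Mayer--Vietoris
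sequence of $E$.

Three ingredients come from \cite{BS}. These are the insight that uniqueness
rests on the vanishing of the odd rational homology of the classifying space
(Lemma~3.8 there), the passage to odd degrees by integration, and the
restriction of a classifying map to a subcomplex (used for another purpose in
Section~7 there). The functor $D^k$ is a variant of the classical Baer
difference. Extension theory was applied to uniqueness questions by Mata
\cite{Ma}, who obtains isomorphisms for one manifold at a time. The proof of
Theorem~\ref{intro} quotes no result of these papers. Besides elementary
algebraic topology it uses only the two classical facts stated in the next
section.

\section{Factorization through even maps}\label{even}

From now on $E$ is rationally even. We call a $CW$-complex \textbf{small} if it
is countable and finite-dimensional; in the compact case we require it to be
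finite. Small complexes are closed under finite products and under double
mapping cylinders of cellular maps.

\begin{fact}\label{mfd}
Every manifold is homotopy equivalent to a small complex, and every small
complex is homotopy equivalent to a manifold.
\end{fact}

The first half follows from triangulation, and the second goes back to Whitehead
\cite{Wh}. One replaces the complex by a small simplicial complex
\cite[Thm.~2C.5]{Ha}. If this is infinite, one makes it locally finite by passing
to the telescope of an exhaustion by finite subcomplexes. One then embeds it as
a closed subpolyhedron of some $\R^n$ and takes an open regular neighbourhood,
or in the compact case a smooth compact one \cite{Hi}.

Fact~\ref{mfd} and smooth approximation of maps and homotopies show that
manifolds and small complexes have equivalent homotopy categories. As in
\cite{KS}, we may therefore regard homotopy invariant functors on $\cM$, and
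natural transformations between them, as being defined on small complexes.

\begin{fact}\label{em}
For an abelian group $G$ and $n\ge1$, the homology $H_*(K(G,n);\Q)$ is the free
graded commutative algebra on $G\otimes\Q$, placed in degree $n$.
\end{fact}

This is Serre's computation \cite[Ch.~VI]{Se}, which extends from cyclic groups
to all $G$ by the K\"unneth formula and direct limits.

\begin{ddd}
A map $f\colon X\to Y$ of small complexes is \textbf{even} if
$f_*\colon H_j(X;\Q)\to H_j(Y;\Q)$ is zero for all odd $j$.
\end{ddd}

\begin{lem}\label{formal}
\begin{enumerate}
\item\label{kill} If $f\colon X\to Y$ is even and $k$ is even, then $f^*$
vanishes on $H^{k-1}(Y;\tV)$.
\item\label{prod} If $f_1\colon X\to Y_1$ and $f_2\colon X\to Y_2$ are even,
then so is $(f_1,f_2)\colon X\to Y_1\times Y_2$.
\end{enumerate}
\end{lem}
\begin{proof}
We have a natural isomorphism
$H^{k-1}(Y;\tV)\cong\bigoplus_j\mathrm{Hom}(H_j(Y;\Q),\tV^{k-1-j})$, and only
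odd $j$ contribute since $\tV$ is concentrated in even degrees. This gives the
first assertion. For the second, $(f_1,f_2)$ factors through $f_1\times f_2$.
The latter kills every K\"unneth summand $H_i(X;\Q)\otimes H_j(X;\Q)$ of odd
total degree, because one of $i,j$ is odd.
\end{proof}

\begin{prop}\label{factor}
Let $k$ be even and let $X$ be a small complex. Every $u\in E^k(X)$ has the form
$f^*v$ for an even map $f\colon X\to Y$ and a class $v\in E^k(Y)$.
\end{prop}
\begin{proof}
Let $B$ be a $CW$-complex which represents $E^k$. We first check that $B$ has no
odd rational homology. Since $B$ is equivalent to a loop space, each component
$B_0$ is simple, with $\pi_n(B_0)\cong E^{k-n}(*)$. Hence $B_0$ has a Postnikov
tower of principal fibrations \cite[Thm.~4.69]{Ha}
$$K(E^{k-n}(*),n)\to P_n\to P_{n-1}\ ,\qquad P_0=*\ .$$
By Fact~\ref{em} and rational evenness, the rational homology of each fibre is
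concentrated in even degrees. By the Serre spectral sequence and induction the
same holds for each $P_n$. It holds for $B_0$ because
$H_j(B_0;\Q)\cong H_j(P_n;\Q)$ for $j\le n$.

Now represent $u$ by a cellular map $g\colon X\to B$. Choose rational cellular
cycles $z_\lambda$ of odd degrees which represent a basis of $H_{odd}(X;\Q)$.
There are at most countably many of them, and finitely many if $X$ is finite.
Each $g_*z_\lambda$ bounds a cellular chain $c_\lambda$ in $B$. Let $Y$ be the
smallest subcomplex of $B$ which contains $g(X)$ and the cells of all
$c_\lambda$. It is small, since $\dim Y\le\dim X+1$ and every compact subset of
$B$ lies in a finite subcomplex. The map $f\colon X\to Y$ given by $g$ is even
by construction. We take for $v$ the class of the inclusion $Y\to B$.
\end{proof}

\section{The difference of two extensions}\label{diff}

Fix two smooth extensions with integration $(\hat E,R,I,a,\int)$ and
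$(\hat E',R',I',a',\int')$. A pair $(x,x')\in\hat E^k(M)\times\hat E'^k(M)$ is
\textbf{matched} if $R(x)=R'(x')$ and $I(x)=I'(x')$. By R.1 and R.3 all pairs
$(a(\alpha),a'(\alpha))$ are matched.

\begin{ddd}
The \textbf{difference} of the two extensions is the functor
$$D^k(M):=\frac{\{\mbox{matched pairs in }\hat E^k(M)\times\hat E'^k(M)\}}
{\{(a(\alpha),a'(\alpha))\mid\alpha\in\Omega^{k-1}(M,\tV)\}}\ .$$
\end{ddd}

We write $[x,x']$ for the class of a pair and define natural homomorphisms
\begin{align*}
\bar a&\colon H^{k-1}(M;\tV)\to D^k(M)\ ,&\bar a(\gamma)&:=[0,a'(\gamma)]\ ,\\
\bar I&\colon D^k(M)\to E^k(M)\ ,&\bar I[x,x']&:=I(x)\ ,\\
\Int&\colon D^{k+1}(S^1\times M)\to D^k(M)\ ,&\Int[x,x']&:=[\Int x,\Int'x']\ .
\end{align*}
The last one is well-defined because both integrations commute with the
structure maps. It commutes with $\bar I$ and vanishes on $\im(p^*)$.

\begin{lem}\label{exact}
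The sequence
$$H^{k-1}(M;\tV)\xrightarrow{\bar a}D^k(M)\xrightarrow{\bar I}E^k(M)\to0$$
is exact, and $D^k$ is homotopy invariant.
\end{lem}
\begin{proof}
Given $u\in E^k(M)$, choose $x,x'$ with $I(x)=I'(x')=u$. By R.2 we have
$R(x)-R'(x')=d\alpha$ for some $\alpha$. Then $(x,x'+a'(\alpha))$ is matched, so
$\bar I$ is onto. Clearly $\bar I\bar a=0$. If $\bar I[x,x']=0$, then
$x=a(\alpha)$ and $x'=a'(\alpha')$ by R.3, and $d\alpha=d\alpha'$ by R.1. Thus
$[x,x']=\bar a(\alpha'-\alpha)$.

Let $F\colon[0,1]\times M\to N$ be a smooth homotopy from $f_0$ to $f_1$. To
avoid corners we replace it by
$$h\colon S^1\times M\to N\ ,\qquad h(z,m):=F((1-\mathrm{Re}\,z)/2,m)\ .$$
Then $h\circ i_\nu=f_\nu$, where $i_0,i_1\colon M\to S^1\times M$ are the
inclusions at $z=1$ and $z=-1$. Let $\delta\in D^k(N)$. Since $h$ is homotopic
to $f_0\circ p$, exactness gives $h^*\delta-p^*f_0^*\delta=\bar a(\gamma)$ for
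some $\gamma\in H^{k-1}(S^1\times M;\tV)$. We pull this back along $i_1$ and
along $i_0$ and obtain
$f_1^*\delta-f_0^*\delta=\bar a(i_1^*\gamma)=\bar a(i_0^*\gamma)=0$.
\end{proof}

A \textbf{splitting in degree $k$} is a natural homomorphism
$s^k\colon E^k\to D^k$ with $\bar I\circ s^k=\id$.

\begin{lem}\label{dict}
The formula
\begin{equation}\label{corr}
s^k(I(x))=[x,\Phi^k(x)]
\end{equation}
defines a bijection between splittings and transformations in degree $k$. Under
this bijection, $s^k\circ\int=\int\circ\,s^{k+1}$ holds if and only if
$\Phi^k\circ\int=\int'\circ\,\Phi^{k+1}$.
\end{lem}
\begin{proof}
We use the following observation.
\begin{itemize}
\item[$(*)$] If $\delta\in D^k(M)$ and $x\in\hat E^k(M)$ satisfy
$\bar I(\delta)=I(x)$, then $\delta=[x,x']$ for exactly one $x'$.
\end{itemize}
Indeed, if $\delta=[y,y']$, then $x=y+a(\alpha)$ for some $\alpha$, and we can
take $x':=y'+a'(\alpha)$. Two solutions differ by an element $a'(\beta)$ with
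$a(\beta)=0$. It vanishes since $\ker(a)=\im(\ch)=\ker(a')$.

Given $s^k$, formula (\ref{corr}) thus defines a map $\Phi^k$ with
$R'\Phi^k=R$ and $I'\Phi^k=I$. By the uniqueness in $(*)$ it is additive and
natural and satisfies $\Phi^ka=a'$. Conversely, given $\Phi^k$, the natural
homomorphism $x\mapsto[x,\Phi^k(x)]$ vanishes on $\im(a)=\ker(I)$, so it descends
to a splitting. Finally, for $x\in\hat E^{k+1}(S^1\times M)$ we have
$$s^k(\Int I(x))=[\Int x,\Phi^k(\Int x)]\ ,\qquad
\Int s^{k+1}(I(x))=[\Int x,\Int'\Phi^{k+1}(x)]\ .$$
The last assertion now follows from $(*)$ and the surjectivity of $I$.
\end{proof}

\section{The natural isomorphism $\Phi$}\label{trans}

Since $D^k$ is homotopy invariant, we can evaluate it, together with the exact
sequence of Lemma~\ref{exact}, on small complexes.

\begin{prop}\label{split}
For even $k$ there is exactly one splitting in degree $k$. Its image is
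$$S^k(X):=\{f^*\delta\mid f\colon X\to Y\mbox{ even},\ \delta\in D^k(Y)\}
\subseteq D^k(X)\ .$$
\end{prop}
\begin{proof}
The sets $S^k(X)$ are preserved by pull-back, since $f\circ g$ is even whenever
$f$ is. They contain $0$, and they are subgroups by
Lemma~\ref{formal}.\ref{prod} and the identity
$$f_1^*\delta_1-f_2^*\delta_2=(f_1,f_2)^*(\pr_1^*\delta_1-\pr_2^*\delta_2)\ .$$
The map $\bar I\colon S^k(X)\to E^k(X)$ is surjective: write $u=f^*v$ as in
Proposition~\ref{factor} and lift $v$ to $D^k(Y)$.

We show that it is injective. Let $f_\nu\colon X\to Y_\nu$, $\nu=1,2$, be even
maps, which we may take to be cellular, and suppose that
$f_1^*\bar I(\delta_1)=f_2^*\bar I(\delta_2)$. Form the double mapping cylinder
$$Z:=Y_1\cup_{f_1}([0,1]\times X)\cup_{f_2}Y_2$$
with its inclusions $g_\nu\colon Y_\nu\to Z$. The Mayer--Vietoris sequence of $E$
gives a class in $E^k(Z)$ which restricts to $\bar I(\delta_\nu)$ on $Y_\nu$ for
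both $\nu$. Lift it to $\epsilon\in D^k(Z)$. By Lemma~\ref{exact} the element
$\delta_\nu-g_\nu^*\epsilon$ comes from $H^{k-1}(Y_\nu;\tV)$, so $f_\nu^*$
annihilates it by Lemma~\ref{formal}.\ref{kill}. As $g_1f_1$ and $g_2f_2$ are
homotopic,
$$f_1^*\delta_1=f_1^*g_1^*\epsilon=f_2^*g_2^*\epsilon=f_2^*\delta_2\ .$$

Thus $\bar I\colon S^k\to E^k$ is a natural isomorphism, and its inverse is a
splitting. Any splitting $t$ takes values in $S^k$, by Proposition~\ref{factor}
and $t(f^*v)=f^*t(v)$. It therefore equals this inverse.
\end{proof}

So far the integrations have played no role in the construction. They enter in
the odd degrees.

\begin{theorem}\label{main}
Let $E$ be rationally even, and let $\hat E$ and $\hat E'$ be smooth extensions
of $E$ with integration, defined on $\cM$. There is exactly one transformation
$\Phi\colon\hat E\to\hat E'$ of extensions with integration, and it is an
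isomorphism.
\end{theorem}
\begin{proof}
Every transformation is an isomorphism. By Lemma~\ref{dict} it remains to show
that there is exactly one family of splittings with
$s^k\circ\int=\int\circ\,s^{k+1}$ for all $k$.

If $s$ is a splitting in any degree $k+1$, then
$s^\flat:=\int\circ\,s\circ\sigma$ is a splitting in degree $k$. By
(\ref{circle}) each $w\in E^{k+1}(S^1\times M)$ can be written as
$w=\sigma(\int w)+p^*v$, and hence
$$\Int s(w)=s^\flat(\Int w)+\Int p^*s(v)=s^\flat(\Int w)\ .$$
This equation determines $s^\flat$, because the integration in (\ref{circle}) is
onto. The condition on the family therefore reads $s^k=(s^{k+1})^\flat$ for all
$k$.

We are forced to take for $s^{2n}$ the splitting of Proposition~\ref{split}, and
to put $s^{2n-1}:=(s^{2n})^\flat$. The remaining condition
$s^{2n}=(s^{2n+1})^\flat$ holds since there is only one splitting in degree $2n$.
\end{proof}

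\section{Multiplicative structures}\label{mult}

Suppose that $E$ is multiplicative. A smooth extension is
\textbf{multiplicative} if $\hat E^*$ is a functor to graded commutative rings,
$R$ and $I$ are ring homomorphisms, and $a(\alpha)\cup x=a(\alpha\wedge R(x))$.
An integration satisfies the \textbf{projection formula} if
$\int(p^*y\cup x)=y\cup\int x$.

\begin{theorem}\label{ring}
If both extensions in Theorem~\ref{main} are multiplicative and both
integrations satisfy the projection formula, then $\Phi$ is multiplicative.
\end{theorem}
\begin{proof}
The matched pairs form a ring in which the pairs $(a(\alpha),a'(\alpha))$ form an
ideal. So $D^*$ is a functor to graded commutative rings, $\bar I$ is
multiplicative, and the projection formula holds in $D^*$ and in $E^*$. By
(\ref{corr}) and $(*)$ it suffices to show that the family $s=(s^k)$ is
multiplicative. We have $s(1)=1$ since $X\to*$ is even. It remains to prove
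$s(u\cup v)=s(u)\cup s(v)$ for $u$ of degree $k$ and $v$ of degree $l$.

For even $k,l$ this follows from $S^k\cup S^l\subseteq S^{k+l}$, where $\cup$
denotes the product. That inclusion holds by Lemma~\ref{formal}.\ref{prod} and
$$f_1^*\delta_1\cup f_2^*\delta_2=(f_1,f_2)^*(\pr_1^*\delta_1\cup\pr_2^*\delta_2)\ .$$
If the assertion holds in bidegree $(k,l+1)$, then it holds in bidegree $(k,l)$,
since for $w:=\sigma(v)$ we have
$$s(u\cup v)=\Int s(p^*u\cup w)=\Int\bigl(p^*s(u)\cup s(w)\bigr)=s(u)\cup s(v)\ .$$
This settles even $k$ and arbitrary $l$, and by commutativity arbitrary $k$ and
even $l$. One more application of the last step gives all bidegrees.
\end{proof}

A multiplicative extension of a rationally even theory carries a canonical
integration which satisfies the projection formula
\cite[Cor.~4.3 and Lemma~4.5]{BS}. Theorems~\ref{main} and~\ref{ring} therefore
give \cite[Cor.~4.4 and Thm.~4.6]{BS}, again without countability or finiteness
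assumptions.

\end{document}
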